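\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\gap}{{\rm gap}}
\newcommand{\gS}{{\rm gap}_{\rm SIP}}
\newcommand{\gR}{{\rm gap}_{\rm RW}}
\newcommand{\Var}{{\rm Var}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\one}{\mathbf 1}
\newcommand{\cE}{\mathcal E}
\newcommand{\cS}{\mathcal S}
\newcommand{\cD}{\mathcal D}
\allowdisplaybreaks

\title[The one-particle spectral gap identity for SIP]{The one-particle spectral gap identity for the symmetric inclusion process: sharp threshold and non-equilibrium extension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 60K35; secondary 60J27, 05C50.}
\keywords{Spectral gap; symmetric inclusion process; split--merge chains; non-equilibrium steady states}

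\begin{document}

\begin{abstract}
We find the optimal constant comparing the spectral gap of the symmetric inclusion process (SIP) with that of one particle. Over all weighted graphs with $n$ sites and all site weights of sum $a$, the infimum of the ratio of the two gaps is $\min\{1,2(1+a)/(\lfloor n/2\rfloor+a)\}$. Hence, the gaps agree on all such graphs if and only if $a\ge\lfloor n/2\rfloor-2$. This follows from an exact formula for the gap in terms of the random walk, which also locates the transition on discrete tori. For SIP with arbitrary reservoirs, we determine the whole spectrum in $L^p$ of the steady state, $1<p<\infty$, and show that the one-particle identity holds without reversibility.
\end{abstract}

\maketitle

\section{Introduction}

Let $G=(V,(c_{xy})_{x,y\in V})$ be a finite connected graph with symmetric conductances, and let $\alpha=(\alpha_x)_{x\in V}$ be positive site weights. In the \emph{symmetric inclusion process} (SIP) \cite{GKR}, a particle at $x$ moves to $y$ at rate $c_{xy}(\alpha_y+\eta_y)$, where $\eta_y$ counts the particles at $y$. A lone particle performs a random walk (RW) with rates $c_{xy}\alpha_y$. In the spirit of Aldous' spectral gap conjecture, proved in \cite{CLR}, we ask when $\gS$, the infimum of the spectral gaps over all particle numbers, equals $\gR$, and how much smaller it can be.

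\subsection{One-particle spectral gap identity}
Kim and Sau proved in \cite{KS1} that
\begin{equation}\label{eq:KS1}
(1\wedge\alpha_{\min})\,\gR\le\gS\le\gR .
\end{equation}
Thus, $\gS=\gR$ in the log-concave regime $\alpha_{\min}\ge1$. In \cite{KS2} they showed that this identity fails on large tori with very small weights, and that
\begin{equation}\label{eq:KS2}
\gS\ge\frac{1}{54\,(6e)^{\alpha_{\max}}}\,
\frac{\alpha_{\min}^2\,c_{\min}}{\alpha_{\max}\,|V|^2\,{\rm diam}(G)},
\end{equation}
where $c_{\min}$ is the least positive conductance.

Our first main result (\textbf{Theorem \ref{th:sharp}}) replaces both lower bounds by
\begin{equation}\label{eq:intro}
\gS\ge\Big(1\wedge\frac{2(1+|\alpha|)}{\lfloor |V|/2\rfloor+|\alpha|}\Big)\gR,
\qquad |\alpha|=\sum_{x\in V}\alpha_x ,
\end{equation}
and shows that this constant is optimal for every value of $|V|$ and of $|\alpha|$. In particular, the identity holds whenever the \emph{average} site weight is at least $1/2$, however small $\alpha_{\min}$ is, and $1/2$ cannot be lowered. It also holds for all weights on graphs with at most five sites, and can fail with six.

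\subsection{An exact formula}
We derive \eqref{eq:intro} from a formula for $\gS$ in terms of the eigenvalues and eigenfunctions of RW (\textbf{Theorem \ref{th:formula}}). On vertex- and edge-transitive graphs with $\alpha\equiv\varepsilon$, it gives the critical $\varepsilon$ for the one-particle identity in closed form (\textbf{Theorem \ref{th:tori}}). On the torus of side $N$, this critical value is asymptotic to $\pi N^{-2}\log N$ in dimension two, and to an explicit multiple of $N^{-2}$ in higher dimensions.

The formula is the same for all particle numbers $k\ge2$, with or without labels. It therefore contains the two-particle identity conjectured in \cite[Section 1.3]{KS2}, following Caputo, and proved there in the limit of vanishing weights.

The closest related results concern stochastic exchange models, such as the KMP model and the harmonic process. For these, Kim, Quattropani and Sau \cite{KQS} compared the gap with that of one particle, with constants governed by the lightest edge. Caputo, Quattropani and Sau \cite{CQS} proved a two-particle identity and, for KMP, the existence of a transition between one- and two-particle behavior. Both works rest on a dual Markov process, the hidden parameter model. Our proofs use a different method.

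\subsection{Non-conservative case}
For SIP with reservoirs, \cite[Corollary 6.4]{KS2} gives a one-particle identity when all reservoirs have the same density, so that the process is reversible. For unequal densities, \cite{KS2} finds the eigenvalues on polynomials, and \cite[Remark 6.5]{KS2} leaves open whether there is any further spectrum. Our second main result (\textbf{Theorem \ref{th:open}}) shows that there is none in $L^p$ of the steady state, for any $1<p<\infty$. So the reversibility assumption can be dropped. See \cite{CQS} for a one-particle identity for boundary-driven KMP models, and \cite{MPP} for a similar description of the spectrum of non-symmetric Ornstein--Uhlenbeck operators.

\subsection{Organization of the paper}
Section \ref{sec:results} states the conservative results, which are proved in Sections \ref{sec:formula}--\ref{sec:sharp}. Sections \ref{sec:open} and \ref{sec:open-proof} treat the open system and can be read on their own. Section \ref{sec:ext} discusses the Brownian energy process and two remaining questions.

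\section{Conservative SIP. Setting and main results}\label{sec:results}

Throughout, $c_{xy}=c_{yx}\ge0$, $c_{xx}=0$, and
\[
n=|V|\ge2,\qquad a=|\alpha|,\qquad \pi_x=\alpha_x/a,\qquad q_x=\sum_{y}c_{xy}\alpha_y .
\]
Sums over $x,y$ run over ordered pairs, and sums over $\{x,y\}$ over unordered ones.

\subsection{Model}
On $\Xi_k=\{\eta\in\mathbb N_0^V:|\eta|=k\}$, the $k$-particle SIP has generator
\[
L_kf(\eta)=\sum_{x,y}c_{xy}\,\eta_x(\alpha_y+\eta_y)\big(f(\eta-\delta_x+\delta_y)-f(\eta)\big).
\]
Its reversible law is $\mu_k(\eta)\propto\prod_x(\alpha_x)_{\eta_x}/\eta_x!$, where $(\beta)_j=\beta(\beta+1)\cdots(\beta+j-1)$. Let $\gap_k$ be its spectral gap, $\gR=\gap_1$, and $\gS=\inf_{k\ge2}\gap_k$. We recall from \cite{KS1} that $\gap_{k+1}\le\gap_k$.

In the \emph{labeled} SIP on $V^k$, each particle at $x$ jumps to $y$ at rate $c_{xy}(\alpha_y+\eta_y)$. Forgetting the labels gives back SIP, so the labeled gap satisfies $\gap_k^{\rm lab}\le\gap_k$.

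Let $Ah(x)=\sum_yc_{xy}\alpha_y(h(x)-h(y))$. This operator is self-adjoint on $L^2(\pi)$. We write $0=\lambda_0<\lambda_1\le\dots\le\lambda_{n-1}$ for its eigenvalues and $\varphi_0=1,\varphi_1,\dots,\varphi_{n-1}$ for real orthonormal eigenfunctions. Thus, $\lambda_1=\gR$.

\subsection{The optimal comparison}

\begin{theorem}\label{th:sharp}
For all $n\ge2$ and $a>0$,
\begin{equation}\label{eq:sharp}
\inf_{(G,\alpha)\,:\,|V|=n,\ |\alpha|=a}\ \frac{\gS(G,\alpha)}{\gR(G,\alpha)}
=1\wedge\frac{2(1+a)}{\lfloor n/2\rfloor+a}.
\end{equation}
In particular, $\gS=\gR$ for all such $(G,\alpha)$ if and only if $a\ge\lfloor n/2\rfloor-2$.
\end{theorem}

\begin{remark}
The right-hand side of \eqref{eq:sharp} is at least $1\wedge(2a/n)$, which improves \eqref{eq:KS1}. It is also at least $2/n$. Together with the standard path bound $\gR\ge\alpha_{\min}^2c_{\min}/(\alpha_{\max}\,n\,{\rm diam}(G))$, this gives \eqref{eq:KS2} with its first factor replaced by $2$.
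\end{remark}

\subsection{The value of the spectral gap}
Call $w:V^2\to\R$ \emph{admissible} if it is symmetric and $w(x,y)=0$ whenever $x\ne y$ and $c_{xy}=0$. Set $\hat w_{ij}=\sum_{x,y}w(x,y)\varphi_i(x)\varphi_j(y)$. For $0\le\lambda<\lambda_1$, define the positive definite quadratic form
\begin{equation}\label{eq:R}
R_\lambda(w)=\sum_{(i,j)\ne(0,0)}\frac{\hat w_{ij}^2}{\lambda_i+\lambda_j-\lambda}
+a\sum_{j\ge1}\frac{\hat w_{0j}^2}{\lambda_j-\lambda}
+\sum_{x,y\,:\,c_{xy}>0}\frac{w(x,y)^2}{2c_{xy}\pi_x\pi_y}.
\end{equation}
Let $R(\lambda)>0$ be its minimum over admissible $w$ of total mass $\hat w_{00}=1$.

\begin{theorem}\label{th:formula}
For all $G$, $\alpha$ and $k\ge2$,
\begin{equation}\label{eq:formula}
\gap_k^{\rm lab}=\gap_k=\sup\{\lambda\in(0,\lambda_1):\lambda R(\lambda)\le1+a\}.
\end{equation}
Moreover, with $\tau=R(0)/(1+a)$,
\begin{equation}\label{eq:two-sided}
\max\{\lambda_1^{-1},\tau\}\le\gS^{-1}\le\lambda_1^{-1}+\tau .
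\end{equation}
\end{theorem}

On symmetric graphs the minimization can be carried out.

\begin{theorem}\label{th:tori}
Let $G$ be a vertex- and edge-transitive graph of degree $D$, with unit conductances and Laplacian eigenvalues $0<\ell_1\le\dots\le\ell_{n-1}$. Let $\alpha\equiv\varepsilon$ and, for $0<z\le\ell_1$, set
\[
e(z)=\frac1n\Big(1-\frac z{2D}\Big)\Big(\sum_{j\ge1}\frac z{2\ell_j-z}-1\Big)-\frac z{2D}.
\]
\begin{enumerate}
\item[(a)] We have $\gS=\varepsilon\,\sup\{z\in(0,\ell_1):e(z)\le\varepsilon\}$. Further, $\gS=\gR$ if and only if $\varepsilon\ge e(\ell_1)$.
\item[(b)] Let $G$ be the torus $(\mathbb Z/N\mathbb Z)^d$, with $d\ge2$ fixed. As $N\to\infty$, uniformly in $\varepsilon>0$,
\[
\gS\sim\varepsilon\,\min\Big\{\frac{4\pi^2}{N^2},\ \frac{\varepsilon+N^{-d}}{\beta_N}\Big\},
\qquad e(\ell_1)\sim\frac{4\pi^2\beta_N}{N^2}.
\]
Here $\beta_N=(\log N)/(4\pi)$ if $d=2$. If $d\ge3$, then $\beta_N=(g_d-1)/(4d)$, where $g_d>1$ is the mean number of visits of simple random walk on $\mathbb Z^d$ to its starting point.
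\end{enumerate}
\end{theorem}

The orders $\varepsilon/(N^2\log N)$ for $d=2$ and $\varepsilon/N^d$ for $d\ge3$ were predicted for small $\varepsilon$ in \cite[Section 2.2]{KS2}. By (b), they are correct exactly when $\varepsilon=O(N^{-d})$.

\subsection{Proofs outline}
At equilibrium, labeled particles can be sampled by drawing an Ewens partition of the labels and placing its blocks independently according to $\pi$. This is the classical description of P\'olya's urn. We show that the Dirichlet form dominates that of independent walks of the blocks, plus a term for each pair of blocks. The walks control all fluctuations except those of the partition. For the latter, we test the pair terms against an admissible $w$, as in the Birman--Schwinger method. What remains is an inequality on partitions that does not involve the graph (Theorem \ref{th:key}). This proves Theorem \ref{th:formula}. An explicit family of test functions $w$ then reduces Theorem \ref{th:sharp} to a trace inequality for $A$.

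\section{Proof of Theorem \ref{th:formula}}\label{sec:formula}

\subsection{Decomposition of the Dirichlet form}
For a labeled configuration $\mathbf x$ with occupation numbers $\eta$, let $\nu(\mathbf x)=\prod_x(\alpha_x)_{\eta_x}$. This unnormalized measure is reversible for the labeled SIP on $V^k$. Let $\cE$ be the corresponding Dirichlet form.

For a partition $P$ of $[k]=\{1,\dots,k\}$, set
\[
M(P)=a^{|P|}\prod_{B\in P}(|B|-1)!\,.
\]
Given $f:V^k\to\R$, let $f_P:V^P\to\R$ be its restriction to configurations that are constant on the blocks of $P$. We endow $V^P$ with the product measure $\pi^{\otimes P}$, and write $\mathbb E$ for the average over all block positions that have not been specified. The rising factorial $(\beta)_j$ is the generating function of permutations of $[j]$ by number of cycles. Hence,
\begin{equation}\label{eq:ewens}
\sum_{\mathbf x}\nu(\mathbf x)f(\mathbf x)=\sum_PM(P)\,\mathbb E f_P .
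\end{equation}

For distinct blocks $S,T\in P$, let $P^{ST}$ be the partition in which they are merged. With the positions of the other blocks kept implicit, define
\begin{align*}
\Delta_{P,S,T}(x,y)={}&f_P(S\mapsto x,T\mapsto y)\\
&-\frac{|S|\,f_{P^{ST}}(S\cup T\mapsto x)+|T|\,f_{P^{ST}}(S\cup T\mapsto y)}{|S|+|T|}.
\end{align*}
This vanishes when $x=y$. Let $A_B$ denote $A$ acting on the position of $B$.

\begin{lemma}\label{lem:dec}
For all $f:V^k\to\R$,
\[
\cE(f)\ge\sum_PM(P)\Big\{\sum_{B\in P}\mathbb E[f_P\,A_Bf_P]
+2\sum_{\{S,T\}\subseteq P}\sum_{x,y}c_{xy}\pi_x\pi_y\,\mathbb E\big[\Delta_{P,S,T}(x,y)^2\big]\Big\},
\]
with equality when $k=2$.
\end{lemma}

\begin{proof}
Fix an edge $\{x,y\}$. If the particles other than $i$ have occupation numbers $\xi$, the jump of $i$ across this edge has conductance
\[
c_{xy}\alpha_x\alpha_y\,(\alpha_x+1)_{\xi_x}(\alpha_y+1)_{\xi_y}\prod_{z\ne x,y}(\alpha_z)_{\xi_z}.
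\]
Expand the factors at $x$ and $y$ by $(\beta+1)_j=\sum_s\binom js s!\,(\beta)_{j-s}$. This selects an ordered list of particles at $x$ and another at $y$, and gives the remaining particles the weight $\nu$. Concatenating the first list, $i$, and the second list yields an ordered set $B$, of size $b\ge1$ say. So the edge contributes
\begin{equation}\label{eq:edge}
c_{xy}\alpha_x\alpha_y\sum_{B}\ \sum_{\mathbf z\in V^{[k]\setminus B}}\nu(\mathbf z)
\sum_{\text{orderings of }B}\ \sum_{r=1}^b\big(\psi(S_r)-\psi(S_{r-1})\big)^2
\end{equation}
to $\cE(f)$. Here $S_r$ consists of the first $r$ elements of $B$, and $\psi(S)$ is the value of $f$ with $S$ at $x$, $B\setminus S$ at $y$, and the other particles at $\mathbf z$.

For real $u_0,\dots,u_b$, let $\tilde u_r=u_r-\frac rbu_b-(1-\frac rb)u_0$. We use the discrete Hardy inequality
\begin{equation}\label{eq:hardy}
\sum_{r=1}^b(u_r-u_{r-1})^2\ge\frac{(u_b-u_0)^2}b+2\sum_{r=1}^{b-1}\frac{\tilde u_r^2}{r(b-r)}.
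\end{equation}
To check it, note that $h_r=r(b-r)$ has second difference $-2$. Summation by parts then shows that the two sides differ by $\sum_{r=2}^{b-1}h_rh_{r-1}(\tilde u_r/h_r-\tilde u_{r-1}/h_{r-1})^2$. In particular, equality holds for $b\le2$.

A given set $S\subseteq B$ of size $r$ equals $S_r$ for $r!(b-r)!$ orderings. By \eqref{eq:hardy}, the two innermost sums in \eqref{eq:edge} are at least
\[
(b-1)!\,\big(\psi(B)-\psi(\varnothing)\big)^2
+2\sum_{\varnothing\ne S\subsetneq B}(|S|-1)!\,(b-|S|-1)!\,\tilde\psi(S)^2,
\]
where $\tilde\psi(S)=\psi(S)-\frac{|S|}b\psi(B)-(1-\frac{|S|}b)\psi(\varnothing)$. Now apply \eqref{eq:ewens} to $\mathbf z$ and sum over the edges. The first term gives the one-block terms of the lemma. The second gives the pair terms, with $T=B\setminus S$.
\end{proof}

\subsection{An inequality on partitions}
We consider functions $\Phi(P)$ of a partition, functions $u(P,B)$ of a partition and one of its blocks, and functions $J(P,\{S,T\})$ of a partition and two distinct blocks. In each case, the inner product is the sum over all arguments with weight $M(P)$. Define
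\begin{align*}
\nabla\Phi(P,\{S,T\})&=\Phi(P)-\Phi(P^{ST}),\\
\partial u(P,\{S,T\})&=u(P,S)+u(P,T)-u(P^{ST},S\cup T).
\end{align*}

\begin{theorem}\label{th:key}
If $\sum_PM(P)\Phi(P)=0$, then, for every $u$,
\[
\sqrt{a+1}\,\|\Phi\|\le\|\nabla\Phi+\partial u\|+\sqrt{a+2}\,\|u\| .
\]
\end{theorem}

The proof is given in Section \ref{sec:key}.

\subsection{Proof of Theorem \ref{th:formula}}
Fix $\lambda\in(0,\lambda_1)$ and let $w$ attain $R=R(\lambda)$. Write $R=(a+2)R_1+R_2$, where
\[
R_1=\sum_{j\ge1}\frac{\hat w_{0j}^2}{\lambda_j-\lambda},\qquad
R_2=\sum_{i,j\ge1}\frac{\hat w_{ij}^2}{\lambda_i+\lambda_j-\lambda}
+\sum_{x,y\,:\,c_{xy}>0}\frac{w(x,y)^2}{2c_{xy}\pi_x\pi_y}.
\]
Since $\gap_k^{\rm lab}\le\gap_k\le\gap_2\le\lambda_1$, the first two steps below prove \eqref{eq:formula}.

\smallskip\noindent\emph{Step 1: if $\lambda R\le1+a$, then $\gap_k^{\rm lab}\ge\lambda$.}
Let $f$ have $\nu$-mean zero and set $\Phi(P)=\mathbb Ef_P$. By \eqref{eq:ewens}, $\sum_PM(P)\Phi(P)=0$ and
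\begin{equation}\label{eq:var}
\sum_{\mathbf x}\nu(\mathbf x)f(\mathbf x)^2=\|\Phi\|^2+\sum_PM(P)\Var(f_P).
\end{equation}
Expand $f_P$ in the product basis built from the $\varphi_j$. Let $\hat f_P(B,j)$ be the coefficient of $\varphi_j(x_B)$, and $\hat f_P(S,i;T,j)$ that of $\varphi_i(x_S)\varphi_j(x_T)$. Write $\bar\Delta=\mathbb E\Delta_{P,S,T}$ and set
\begin{align*}
X&=\sum_PM(P)\sum_{B\in P}\sum_{j\ge1}(\lambda_j-\lambda)\hat f_P(B,j)^2,\\
Y&=\sum_PM(P)\sum_{\{S,T\}\subseteq P}\Big\{\sum_{i,j\ge1}(\lambda_i+\lambda_j-\lambda)\hat f_P(S,i;T,j)^2
+2\sum_{x,y}c_{xy}\pi_x\pi_y\bar\Delta(x,y)^2\Big\}.
\end{align*}
All nonzero eigenvalues of $\sum_BA_B$ exceed $\lambda$, so we may discard the coefficients involving three or more blocks. Lemma \ref{lem:dec} and Jensen's inequality give
\begin{equation}\label{eq:XY}
\cE(f)-\lambda\sum_PM(P)\Var(f_P)\ge X+Y .
\end{equation}

Let $u(P,B)=\sum_{j\ge1}\hat w_{0j}\hat f_P(B,j)$. Since $w$ is symmetric and has mass one,
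\[
(\nabla\Phi+\partial u)(P,\{S,T\})=\sum_{x,y}w(x,y)\bar\Delta(x,y)-\sum_{i,j\ge1}\hat w_{ij}\hat f_P(S,i;T,j).
\]
Only pairs with $c_{xy}>0$ contribute to the first sum, because $w$ is admissible and $\bar\Delta(x,x)=0$. By Cauchy--Schwarz, $\|u\|^2\le R_1X$ and $\|\nabla\Phi+\partial u\|^2\le R_2Y$. Theorem \ref{th:key} now yields
\[
(a+1)\|\Phi\|^2\le\Big(\sqrt{R_2Y}+\sqrt{(a+2)R_1X}\Big)^2\le R\,(X+Y).
\]
Thus $X+Y\ge\lambda\|\Phi\|^2$, and the claim follows from \eqref{eq:var} and \eqref{eq:XY}.

\smallskip\noindent\emph{Step 2: if $\lambda R>1+a$, then $\gap_2<\lambda$.}
Define
\[
f(x,y)=\sum_{(i,j)\ne(0,0)}\frac{\hat w_{ij}\,\varphi_i(x)\varphi_j(y)}{\lambda_i+\lambda_j-\lambda},
\qquad
g(x)=R-a\sum_{j\ge1}\frac{\hat w_{0j}\,\varphi_j(x)}{\lambda_j-\lambda}.
\]
By minimality, the bilinear form of \eqref{eq:R} satisfies $R_\lambda(w,w')=R\,\hat w'_{00}$ for all admissible $w'$. Written pointwise, this says
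\begin{equation}\label{eq:lagrange}
f(x,x)=g(x),\qquad
f(x,y)-\frac{g(x)+g(y)}2=-\frac{w(x,y)}{2c_{xy}\pi_x\pi_y}\quad\text{if }c_{xy}>0 .
\end{equation}
The two partitions of $[2]$ have weights $a^2$ and $a$, and the corresponding functions $f_P$ are $f$ and $g$. The equality case of Lemma \ref{lem:dec} gives
\[
\cE(f)-\lambda\big(a^2\Var(f)+a\Var(g)\big)=a^2R .
\]
The means of $f$ and $g$ are $0$ and $R$. So, after centering $f$ under $\nu$, the term $\|\Phi\|^2$ in \eqref{eq:var} equals $a^2R^2/(1+a)$, which exceeds $a^2R/\lambda$. Hence the symmetric function $f$ has Rayleigh quotient below $\lambda$.

\smallskip\noindent\emph{Step 3: proof of \eqref{eq:two-sided}.}
Comparing \eqref{eq:R} term by term gives $R(0)\le R(\lambda)\le R(0)/(1-\lambda/\lambda_1)$. By the first inequality, the set in \eqref{eq:formula} is bounded by $1/\tau$. By the second, it contains $(\lambda_1^{-1}+\tau)^{-1}$.\qed

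\section{Proof of Theorem \ref{th:key}}\label{sec:key}

For disjoint nonempty sets $S,T$, let
\[
\rho(S,T)=\frac{(|S|-1)!\,(|T|-1)!}{(|S|+|T|-1)!}=\int_0^1t^{|S|-1}(1-t)^{|T|-1}\,{\rm d}t ,
\]
so that $M(P)=a\rho(S,T)M(P^{ST})$. Set also $\rho(S_1,S_2,S_3)=\rho(S_1,S_2\cup S_3)\rho(S_2,S_3)$. This is symmetric in its three arguments.

\subsection{An estimate within one block}
Fix a finite set $B$ with $|B|\ge2$. Let $\sum_{(2)}$ and $\sum_{(3)}$ denote sums over its unordered partitions $\{S,T\}$ and $\{S_1,S_2,S_3\}$ into nonempty parts.

\begin{lemma}\label{lem:block}
Let $g$ be a real function on the subsets of $B$, with $g(\varnothing)=0$ and $g(U)=g(B\setminus U)$ for all $U$. Writing $g_i=g(S_i)$, we have
\[
\Big(\sum_{(2)}\rho(S,T)g(S)\Big)^2
+\sum_{(3)}\rho(S_1,S_2,S_3)\Big\{\sum_ig_i^2-\frac12\Big(\sum_ig_i\Big)^2\Big\}
\ge\sum_{(2)}\rho(S,T)g(S)^2 .
\]
\end{lemma}

\begin{proof}
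The right-hand side defines an inner product $(\cdot,\cdot)$ on the space of such functions. For $U\subseteq B$, set
\begin{align*}
\mathsf Dg(U)&=\sum_{\{S,T\}\text{ partition of }U}\rho(S,T)\big(g(U)-g(S)-g(T)\big),\\
\mathsf Kg(U)&=\tfrac12\big(\mathsf Dg(U)+\mathsf Dg(B\setminus U)-\mathsf Dg(B)\big).
\end{align*}
The operator $\mathsf K$ maps the space to itself. We have $\mathsf Dg(B)=-2\sum_{(2)}\rho g$ and $g(S_2\cup S_3)=g_1$. Therefore,
\[
(g',\mathsf Kg)=\Big(\sum_{(2)}\rho g'\Big)\Big(\sum_{(2)}\rho g\Big)
+\sum_{(3)}\rho\,\Big\{\sum_ig_i'g_i-\frac12\sum_ig_i'\sum_ig_i\Big\}.
\]
So $\mathsf K$ is self-adjoint, and it suffices to show that its eigenvalues are at least one.

Every function vanishing at $\varnothing$ is a unique linear combination of the monomials $e_I(U)=\one_{I\subseteq U}$, of degree $|I|\ge1$. In $\mathsf De_I(U)$, only partitions of $U$ that cut $I$ contribute. By the integral formula for $\rho$, summing over the placement of $U\setminus I$ leaves the weight of the induced partition of $I$. With $d=|I|$, we get
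\[
\mathsf De_I=\Big(\frac12\sum_{s=1}^{d-1}\frac d{s(d-s)}\Big)e_I=\Big(\sum_{s=1}^{d-1}\frac1s\Big)e_I .
\]
Let $g$ be an eigenfunction of $\mathsf K$, of degree $d\ge1$. The reflection $U\mapsto B\setminus U$ multiplies the top-degree part of $g$ by $(-1)^d$, so $d$ is even. Comparing the top-degree parts of $g$ and $\mathsf Kg$ shows that the eigenvalue is $\sum_{s=1}^{d-1}1/s\ge1$.
\end{proof}

\subsection{A split--merge chain}
Let $\cS=\nabla^*\nabla$. Then $-\cS$ generates an irreducible chain on partitions, reversible for $M$. Its \emph{moves} are the merges of two blocks, at rate $1$, and the splits of a block into $\{S,T\}$, at rate $a\rho(S,T)$. The upper bound in the next lemma uses the Bochner identity for commuting moves of Boudou, Caputo, Dai Pra and Posta \cite{BCDP}.

\begin{lemma}\label{lem:bochner}
For every function $\Psi$ on partitions,
\[
(a+2)\|\nabla\Psi\|^2\le\|\partial^*\nabla\Psi\|^2\le\|\cS\Psi\|^2+\|\nabla\Psi\|^2 .
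\]
\end{lemma}

\begin{proof}
For a move $\gamma$ at $P$ with rate $r_\gamma$, let $j_\gamma=r_\gamma(\Psi(P)-\Psi(\gamma P))$. Then $\cS\Psi(P)=\sum_\gamma j_\gamma$, while $\partial^*\nabla\Psi(P,B)$ is the same sum restricted to the moves involving $B$. Consequently,
\begin{equation}\label{eq:pairs}
\|\cS\Psi\|^2=\sum_PM(P)\sum_{\gamma,\gamma'}j_\gamma j_{\gamma'},\qquad
\|\partial^*\nabla\Psi\|^2=\sum_PM(P)\sum_{\gamma,\gamma'}N_{\gamma\gamma'}\,j_\gamma j_{\gamma'},
\end{equation}
where $N_{\gamma\gamma'}\in\{0,1,2\}$ counts the blocks of $P$ involved in both moves. Let $\Sigma_i$ be the part of the first sum with $N_{\gamma\gamma'}=i$. The two norms in \eqref{eq:pairs} are then $\Sigma_0+\Sigma_1+\Sigma_2$ and $\Sigma_1+2\Sigma_2$. Since $N_{\gamma\gamma'}=2$ means that $\gamma=\gamma'$ is a merge, $\Sigma_2=\|\nabla\Psi\|^2$. It remains to show that $\Sigma_0\ge0$ and $\Sigma_1\ge a\|\nabla\Psi\|^2$.

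Two moves with $N_{\gamma\gamma'}=0$ commute and span a square $P,\gamma P,\gamma'P,\gamma\gamma'P$. By reversibility, the product of $M$ and the two rates is the same at all four corners. The four products of increments add up to
\[
\big(\Psi(P)-\Psi(\gamma P)-\Psi(\gamma'P)+\Psi(\gamma\gamma'P)\big)^2 .
\]
Hence $\Sigma_0\ge0$.

To a pair with $N_{\gamma\gamma'}=1$, associate the union $B$ of the blocks involved, and the partition $P^\circ$ obtained from $P$ by merging them. Fix $(P^\circ,B)$. After subtracting a constant, assume $\Psi(P^\circ)=0$. Let $g(S)$ be the value of $\Psi$ when $B$ is split into $\{S,B\setminus S\}$, with $g(\varnothing)=g(B)=0$. The pairs of splits of $B$ at $P^\circ$ contribute
\[
a^2M(P^\circ)\Big(\sum_{(2)}\rho g\Big)^2 .
\]
Every other pair determines a partition $\{S_1,S_2,S_3\}$ of $B$. Either it consists of two distinct merges among these three blocks, or it consists, in either order, of the merge of $S_i$ with $B\setminus S_i$ and the split of $B\setminus S_i$ into the other two parts. In all cases, $M(P)r_\gamma r_{\gamma'}=a^2M(P^\circ)\rho(S_1,S_2,S_3)$. Let $y$ be the value of $\Psi$ when $B$ is split into the three parts, and let $\sigma=g_1+g_2+g_3$. The products of increments add up to
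\[
\sum_{i\ne l}(y-g_i)(y-g_l)+2\sum_ig_i(g_i-y)
=6\Big(y-\frac\sigma2\Big)^2+\sum_ig_i^2-\frac{\sigma^2}2 .
\]
Drop the first square and apply Lemma \ref{lem:block}. The total contribution of $(P^\circ,B)$ is then at least $a^2M(P^\circ)\sum_{(2)}\rho g^2$. Summing this over $(P^\circ,B)$ gives $a\|\nabla\Psi\|^2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:key}]
By irreducibility, $\Phi=\cS\Psi$ for some $\Psi$. Lemma \ref{lem:bochner} gives first $\|\nabla\Psi\|^2\le\|\Phi\|^2/(a+1)$, and then $\|\partial^*\nabla\Psi\|^2\le\frac{a+2}{a+1}\|\Phi\|^2$. We conclude by applying Cauchy--Schwarz to
\[
\|\Phi\|^2=\langle\nabla\Phi,\nabla\Psi\rangle
=\langle\nabla\Phi+\partial u,\nabla\Psi\rangle-\langle u,\partial^*\nabla\Psi\rangle .\qedhere
\]
\end{proof}

\section{Proofs of Theorems \ref{th:sharp} and \ref{th:tori}}\label{sec:sharp}

In this section $m=\lfloor n/2\rfloor$, $0<\lambda<\lambda_1$, and $\langle\cdot,\cdot\rangle$ is the inner product of $L^2(\pi)$.

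\subsection{A family of test functions}
Set $F_\lambda(w)=R_\lambda(w)-(1+a)\hat w_{00}^2/\lambda$. Since $R_\lambda$ is positive definite,
\begin{equation}\label{eq:criterion}
\lambda R(\lambda)\le1+a\quad\Longleftrightarrow\quad F_\lambda(w)\le0\ \text{ for some admissible }w\ne0 .
\end{equation}
For $h\in\R^V$, consider the admissible function
\[
w_h(x,y)=\pi_xc_{xy}\alpha_y(h_x+h_y)+\one_{x=y}\,\pi_x\big(1-(2q_x-\lambda)h_x\big).
\]
Let $H$ be the operator of multiplication by $h$, and $H_{ij}=\langle\varphi_i,H\varphi_j\rangle$.

\begin{lemma}\label{lem:test}
For all $h\in\R^V$,
\[
F_\lambda(w_h)=\sum_{j\ge1}\frac1{2\lambda_j-\lambda}-\frac{1+a}\lambda
-\sum_x(1+\alpha_x)\big(2h_x-(2q_x-\lambda)h_x^2\big).
\]
\end{lemma}

\begin{proof}
The form $F_\lambda$ is \eqref{eq:R} with the indices $(0,0)$ and $j=0$ included in the first two sums. The matrix $w_h(x,y)/\pi_x$ is that of $I-(AH+HA-\lambda H)$. So the coefficients of $w_h$ are $\delta_{ij}-(\lambda_i+\lambda_j-\lambda)H_{ij}$, and the three sums equal, respectively,
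\begin{gather*}
\sum_{j\ge0}\frac1{2\lambda_j-\lambda}-2\sum_xh_x+\sum_x(2q_x-\lambda)h_x^2,\\
-\frac a\lambda-2\sum_x\alpha_xh_x-\lambda\sum_x\alpha_xh_x^2+\frac12\sum_{x,y}c_{xy}\alpha_x\alpha_y(h_x-h_y)^2,\\
\frac12\sum_{x,y}c_{xy}\alpha_x\alpha_y(h_x+h_y)^2 .
\end{gather*}
The two sums over $x,y$ add up to $2\sum_x\alpha_xq_xh_x^2$, which gives the claim.
\end{proof}

\subsection{A trace inequality}
The first step of the next proof controls the top of a spectrum by the gap at its bottom. Related comparisons for nonnegative symmetric matrices appear in \cite{DHLZ}.

\begin{lemma}\label{lem:trace}
If $2q_x>\lambda$ for all $x\in V$, then
\[
\sum_{j\ge1}\frac1{2\lambda_j-\lambda}-\sum_x\frac1{2q_x-\lambda}\le\frac{m-1}{2\lambda_1-\lambda}.
\]
\end{lemma}

\begin{proof}
Take $h_x=1/(2q_x-\lambda)$, and set $b_j=2\lambda_j-\lambda$, $\kappa_j=b_jH_{jj}$ and $\bar h=\pi(h)=H_{00}$. Let $Z=H^{1/2}(2A-\lambda)H^{1/2}$.

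\smallskip\noindent\emph{Step 1: $\Tr(Z-2)_+\le\lambda_1\bar h$.}
Let $e_1,\dots,e_r$ be an orthonormal eigenbasis for the eigenvalues of $Z$ above $2$; we may assume $r\ge1$. Let $u=\sqrt h\,(e_1,\dots,e_r)^{\mathsf T}:V\to\R^r$. Then $\pi(uu^{\mathsf T}/h)=I_r$, and
\begin{align*}
\Tr(Z-2)_+&=\sum_{i=1}^r\big\langle \sqrt h\,e_i,(2A-\lambda-2H^{-1})\sqrt h\,e_i\big\rangle\\
&=\lambda\,\pi(|u|^2)-\sum_{x,y}\pi_xc_{xy}\alpha_y|u_x+u_y|^2 .
\end{align*}
Define matrices $v_x=u_xu_x^{\mathsf T}/|u_x|$, with $v_x=0$ if $u_x=0$, and let $\|\cdot\|$ be the Frobenius norm. If $s=|u_x|$, $t=|u_y|$ and $u_x\cdot u_y=st\cos\vartheta$, then
\[
2|u_x+u_y|^2-\|v_x-v_y\|^2=(s-t)^2+2st(1+\cos\vartheta)^2\ge0 .
\]
Let $\bar v=\pi(v)$. The Poincar\'e inequality of RW, applied to the entries of $v$, gives
\[
\sum_{x,y}\pi_xc_{xy}\alpha_y|u_x+u_y|^2\ge\lambda_1\big(\pi(|u|^2)-\|\bar v\|^2\big).
\]
Hence $\Tr(Z-2)_+\le\lambda_1\|\bar v\|^2$. Finally,
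\[
\|\bar v\|^2=\pi\big(\Tr(\bar vv)\big)\le\pi(|\bar vu|)
\le\bar h^{1/2}\,\pi\big(|\bar vu|^2/h\big)^{1/2}=\bar h^{1/2}\|\bar v\| ,
\]
so that $\|\bar v\|^2\le\bar h$.

\smallskip\noindent\emph{Step 2: $\sum_{j\ge1}(\kappa_j-2)_+\le2\lambda_1\bar h$.}
Let $\Pi_0$ be the orthogonal projection onto constants and $C=2A-\lambda+\lambda\Pi_0\ge0$. In the basis $(\varphi_j)$, the operator $C^{1/2}HC^{1/2}$ has diagonal $(0,\kappa_1,\dots,\kappa_{n-1})$. It has the same spectrum as $H^{1/2}CH^{1/2}$, which is $Z$ plus a positive semidefinite operator of trace $\lambda\bar h$. For self-adjoint $Y$, the trace of $Y_+$ is the maximum of $\Tr(\Pi Y)$ over orthogonal projections $\Pi$. Therefore,
\[
\sum_{j\ge1}(\kappa_j-2)_+\le\Tr(Z-2)_++\lambda\bar h\le2\lambda_1\bar h .
\]

\smallskip\noindent\emph{Step 3: counting.}
Since $\sum_xh_x=\sum_{j\ge0}H_{jj}$, the left-hand side of the lemma, multiplied by $b_1$, equals
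\begin{equation}\label{eq:count}
\sum_{j\ge1}\frac{b_1}{b_j}(1-\kappa_j)-b_1\bar h\le\sum_{j\ge1}(1-\kappa_j)_+-b_1\bar h .
\end{equation}
The numbers $\kappa_1,\dots,\kappa_{n-1}$ are positive. If at most $m-1$ of them are below one, we are done. Otherwise, at most $n-1-m\le m$ of them are at least one. From $\sum_{j\ge0}\kappa_j=\Tr(H(2A-\lambda))=n$ and $\kappa_0=-\lambda\bar h$, we get $\sum_{j\ge1}(1-\kappa_j)=-1-\lambda\bar h$. As $b_1+\lambda=2\lambda_1$, the right-hand side of \eqref{eq:count} equals
\[
\sum_{j\ge1}(\kappa_j-1)_+-1-2\lambda_1\bar h
\le m+\sum_{j\ge1}(\kappa_j-2)_+-1-2\lambda_1\bar h\le m-1 .\qedhere
\]
\end{proof}

\subsection{Proof of Theorem \ref{th:sharp}}
\emph{Lower bound.} Let $\lambda/\lambda_1$ be smaller than the right-hand side of \eqref{eq:sharp}. If $2q_x\le\lambda$ for some $x$, Lemma \ref{lem:test} shows that $F_\lambda(w_h)<0$ when $h$ is a large multiple of $\one_{\{x\}}$. Otherwise, take $h_x=1/(2q_x-\lambda)$. Lemmas \ref{lem:test} and \ref{lem:trace} give
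\[
F_\lambda(w_h)\le\frac{m-1}{2\lambda_1-\lambda}-\frac{1+a}\lambda<0 ,
\]
because $\lambda(m+a)<2\lambda_1(1+a)$. In both cases, $\gS\ge\lambda$ by \eqref{eq:criterion} and Theorem \ref{th:formula}.

\smallskip\noindent\emph{Optimality.} Since $\gS\le\gR$, we may assume $m\ge3$. Divide $V$ into $m$ clusters of two or three sites, and call one site in each cluster its \emph{gate}. For small $\delta>0$, give each gate the weight $\delta$, and share the weight $a/m-\delta$ equally among the other sites of its cluster. Set $c_{xy}=\delta^{-2}$ between any two gates, $c_{xy}=\delta^{-3/2}$ between a gate and the other sites of its cluster, and $c_{xy}=0$ otherwise.

For $u\in\R^V$, write $E(u)=\sum_{\{x,y\}}c_{xy}\alpha_x\alpha_y(u_x-u_y)^2$. Let $u^\circ_x$ be the value of $u$ at the gate of the cluster of $x$. Then
\[
E(u)=\delta^{-1/2}\sum_x\alpha_x(u_x-u_x^\circ)^2+\frac{m^2}a\sum_x\alpha_x\big(u_x^\circ-\pi(u^\circ)\big)^2 .
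\]
The triangle and Cauchy--Schwarz inequalities give $\gR^{-1}\le a/m^2+\delta^{1/2}$.

Now let $f(x,y)=1$ if $x$ and $y$ lie in the same cluster or are both gates, and $f(x,y)=0$ otherwise. This symmetric function equals one on the diagonal and on all edges. So Lemma \ref{lem:dec} reduces to $\cE(f)=2\sum_y\alpha_yE(f(\cdot,y))$. Here $E(f(\cdot,y))$ is $O(\delta^{-1/2})$ if $y$ is a gate, and equals $m-1$ if it is not. Thus $\cE(f)\to2a(m-1)$ as $\delta\to0$.

The $\nu$-masses of $\{f=1\}$ and $\{f=0\}$ tend to $a(m+a)/m$ and $a^2(m-1)/m$, and their sum is $a(1+a)$. The squared $\nu$-norm of the centered $f$ therefore tends to $a^2(m-1)(m+a)/(m^2(1+a))$. We conclude that
\[
\limsup_{\delta\to0}\gap_2\le\frac{m^2}a\cdot\frac{2(1+a)}{m+a},
\qquad
\liminf_{\delta\to0}\gR\ge\frac{m^2}a .
\]
This completes the proof.\qed

\subsection{Proof of Theorem \ref{th:tori}}
(a) Here $a=n\varepsilon$, $q_x=q=\varepsilon D$ and $\lambda_j=\varepsilon\ell_j$. Put $\lambda=\varepsilon z$, and note that $2q>\lambda$ because $\ell_1\le2D$. The minimizer in the definition of $R(\lambda)$ is unique, hence invariant under automorphisms. So it suffices to consider invariant $w$ in \eqref{eq:criterion}. These form a plane, spanned by $w_0$ and $w_1-w_0$, where the subscripts denote constant functions. By Lemma \ref{lem:test} and homogeneity,
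\[
F_\lambda\big(tw_0+s(w_1-w_0)\big)=t^2F_\lambda(w_0)-n(1+\varepsilon)\big(2ts-(2q-\lambda)s^2\big).
\]
This is nonpositive for some $(t,s)\ne(0,0)$ if and only if $F_\lambda(w_0)\le n(1+\varepsilon)/(2q-\lambda)$, that is,
\[
\sum_{j\ge1}\frac1{2\ell_j-z}\le\frac{1+n\varepsilon}z+\frac{n(1+\varepsilon)}{2D-z}.
\]
This rearranges to $e(z)\le\varepsilon$, which proves the formula. Since $\lambda R(\lambda)$ is increasing, $\{z<\ell_1:e(z)\le\varepsilon\}$ is an initial interval for every $\varepsilon>0$. So the positive part of $e$ is nondecreasing, and the second claim follows by continuity at $\ell_1$.

(b) The eigenvalues are $\sum_{i=1}^d(2-2\cos(2\pi r_i/N))$, with $r\in(\mathbb Z/N\mathbb Z)^d$. Thus $\ell_1\sim4\pi^2/N^2$. By the usual Riemann sum estimates, $N^{-d}\sum_{j\ge1}\ell_j^{-1}$ is asymptotic to $(\log N)/(2\pi)$ if $d=2$, and tends to $g_d/(2d)$ if $d\ge3$. For $0<z\le\ell_1$,
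\[
0\le\frac1{N^d}\sum_{j\ge1}\Big(\frac1{2\ell_j-z}-\frac1{2\ell_j}\Big)
\le\frac{\ell_1}{2N^d}\sum_{j\ge1}\frac1{\ell_j^2}
\le CN^{2-d}\sum_{r\in\mathbb Z^d,\ 0<|r|_\infty\le N}|r|^{-4}.
\]
The last expression is $O(1)$ if $d=2$ and $o(1)$ if $d\ge3$. As $D=2d$, we obtain
\[
e(z)=(1+o(1))\,z\beta_N-(1+o(1))\,N^{-d},
\]
uniformly in $z\in(0,\ell_1]$. Both assertions follow from (a), since $N^{-d}=o(\ell_1\beta_N)$.\qed

\section{Non-conservative SIP. Setting and main result}\label{sec:open}

\subsection{Model}
Let $\omega=(\omega_x)_{x\in V}$ and $\theta=(\theta_x)_{x\in V}$ be nonnegative. The open SIP on $\Xi=\mathbb N_0^V$ has generator
\begin{align*}
Lf(\eta)=L_{|\eta|}f(\eta)
&+\sum_x\omega_x(1+\theta_x)\,\eta_x\big(f(\eta-\delta_x)-f(\eta)\big)\\
&+\sum_x\omega_x\theta_x(\alpha_x+\eta_x)\big(f(\eta+\delta_x)-f(\eta)\big).
\end{align*}
We assume $\sum_x\omega_x\theta_x>0$, since otherwise no particle is ever created. The process is then irreducible and non-explosive, and has a unique stationary law $\mu$; see \cite{FRS} and \cite[Section 6.1]{KS2}. In general, $\mu$ is neither reversible nor explicit. The semigroup $(P_t)_{t\ge0}$ is strongly continuous on the complex space $L^p(\mu)$ for $1\le p<\infty$.

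On $\Xi_k$, consider the killed generator $L_k^\omega=L_k-\sum_x\omega_x\eta_x$, with $L_0^\omega=0$. It is self-adjoint on $L^2(\mu_k)$ and does not depend on $\theta$. Let $\gamma_k$ be the least eigenvalue of $-L_k^\omega$. In particular, $\gamma_1=\gR(G,\alpha,\omega)>0$ is the gap of RW killed at rate $\omega$.

\subsection{Spectral gap identity out of equilibrium}

\begin{theorem}\label{th:open}
For all $G,\alpha,\omega,\theta$ as above and all $1<p<\infty$, the spectrum of the generator of $(P_t)$ on $L^p(\mu)$ is
\[
\bigcup_{k\ge0}{\rm spec}(L_k^\omega).
\]
Each point is an isolated eigenvalue. Its algebraic multiplicity is finite and equals the sum of its multiplicities for the $L_k^\omega$, and its generalized eigenfunctions are polynomials. The spectral gap is $\gamma_1=\gR(G,\alpha,\omega)$, and
\[
\lim_{t\to\infty}e^{\gamma_1t}\,\|P_t-\mu\|_{L^p(\mu)\to L^p(\mu)}\quad\text{exists and lies in }[1,\infty).
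\]
\end{theorem}

\section{Proof of Theorem \ref{th:open}}\label{sec:open-proof}

We show that $P_t$ is close to an operator of finite rank, with an error that decays faster than any exponential in $t$. Let $W(\eta)=1+|\eta|$. Constants may depend on $G,\alpha,\omega,\theta,p$ and on their subscripts, but not on $t$ or $\eta$.

\subsection{The killed system}

\begin{lemma}\label{lem:gamma}
We have $\gamma_k>\gamma_1$ for all $k\ge2$, and $\gamma_k\to\infty$.
\end{lemma}

\begin{proof}
By the Perron--Frobenius theorem, $\gamma_k$ is simple and has a positive eigenfunction $\psi_k$, which we normalize in $L^2(\mu_k)$. Let $\phi(x)=\psi_1(\delta_x)$ and $F(\eta)=\sum_x\eta_x\phi(x)$. Since $L_kF=-\sum_x\eta_xA\phi(x)$ and $A\phi=(\gamma_1-\omega)\phi$,
\[
-L_k^\omega F=\gamma_1F+\sum_x\omega_x\eta_x\big(F-\phi(x)\big).
\]
For $k\ge2$, the last sum is nonnegative and not identically zero. Pairing with $\psi_k$ gives $\gamma_k>\gamma_1$.

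Suppose now that $\gamma_k$ stays bounded along a subsequence. Set $s_x=\mu_k(\psi_k^2\eta_x)/k$, so that $\sum_xs_x=1$. The number $\gamma_k$ is the conservative Dirichlet form of $\psi_k$ plus $k\sum_x\omega_xs_x$. Hence $s_x\to0$ whenever $\omega_x>0$. If $c_{xy}>0$, detailed balance and Cauchy--Schwarz give
\begin{align*}
k(\alpha_xs_y-\alpha_ys_x)
&=\sum_\eta\mu_k(\eta)\,\eta_x(\alpha_y+\eta_y)\big(\psi_k(\eta-\delta_x+\delta_y)^2-\psi_k(\eta)^2\big)\\
&\le(\gamma_k/c_{xy})^{1/2}\Big(2\mu_k\big(\psi_k^2\,[\eta_x(\alpha_y+\eta_y)+\eta_y(\alpha_x+\eta_x)]\big)\Big)^{1/2}\\
&\le(\gamma_k/c_{xy})^{1/2}\,(4k^2s_x+2ak)^{1/2}.
\end{align*}
So $s_x\to0$ implies $s_y\to0$. As $G$ is connected, this contradicts $\sum_xs_x=1$.
\end{proof}

\subsection{Moments and the steady state}
The functions
\[
\cD_\xi(\eta)=\prod_x\frac{\eta_x(\eta_x-1)\cdots(\eta_x-\xi_x+1)}{(\alpha_x)_{\xi_x}},\qquad|\xi|\le k,
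\]
form a basis of the space $\mathcal P_k$ of polynomials of degree at most $k$. We use the known duality relation \cite{CGGR,FRS}
\begin{equation}\label{eq:duality}
L\cD_\xi=\sum_{\xi'\in\Xi_k}L_k^\omega(\xi,\xi')\,\cD_{\xi'}+\sum_x\omega_x\theta_x\xi_x\,\cD_{\xi-\delta_x},
\qquad\xi\in\Xi_k .
\end{equation}
Thus $L$ is block triangular on $\mathcal P_k$, with diagonal blocks $L_0^\omega,\dots,L_k^\omega$. The number of particles is dominated by a linear birth process with immigration, which has all moments. Dynkin's formula therefore applies to polynomials, and $P_t=e^{tL}$ on $\mathcal P_k$.

\begin{lemma}\label{lem:moments}
There are positive constants such that, for all $t\ge0$:
\begin{enumerate}
\item[(a)] $\mu(e^{cW})<\infty$, and $P_tW^k\le C_k(e^{-\gamma_kt}W^k+W^{k-1})$ for all $k\ge1$;
\item[(b)] $\mu(\eta)\ge e^{-CW(\eta)}$ for all $\eta\in\Xi$;
\item[(c)] $P_t^*W^r\le C_rW^r$ for all $r>0$, where $P_t^*(\eta,\eta')=\mu(\eta')P_t(\eta',\eta)/\mu(\eta)$.
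\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $\theta_*=\max_x\theta_x>0$. The matrix in \eqref{eq:duality} has nonnegative off-diagonal entries, and maps the vector $(\theta_*^{|\xi|})_\xi$ to a nonpositive one. Hence
\[
P_t\cD_\xi=\sum_{|\xi'|\le|\xi|}Q_t(\xi,\xi')\,\cD_{\xi'},\qquad
Q_t\ge0,\qquad\sum_{\xi'}Q_t(\xi,\xi')\,\theta_*^{|\xi'|}\le\theta_*^{|\xi|}.
\]
In particular, each entry of $Q_t$ is bounded in $t$. The block $|\xi|=|\xi'|=k$ is $e^{tL_k^\omega}$, whose entries are $O(e^{-\gamma_kt})$. Expanding $W^k$ in the basis $(\cD_\xi)$ gives the bound on $P_tW^k$.

Next, start from the empty configuration and let $t\to\infty$. Fatou's lemma gives $\mu(\cD_\xi)\le\theta_*^{|\xi|}$. For $0<s<1/\theta_*$, it follows that
\[
\mu\big((1+s)^{|\eta|}\big)=\sum_\xi s^{|\xi|}\mu(\cD_\xi)\prod_x\frac{(\alpha_x)_{\xi_x}}{\xi_x!}\le(1-s\theta_*)^{-a}.
\]

(b) By stationarity, $\mu(\eta')/\mu(\eta)$ is at least the rate of the jump $\eta\to\eta'$ divided by the total jump rate at $\eta'$. Fix $z$ with $\omega_z\theta_z>0$. At $j\delta_z$ all other sites are empty, so the total rate is at most $C(j+1)$, while the creation rate at $z$ is at least $c(j+1)$. Hence $\mu(k\delta_z)\ge e^{-C(k+1)}$.

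To reach $\eta\in\Xi_k$ from $k\delta_z$, $k\ge1$, take a spanning tree rooted at $z$ and go through its edges from the root outwards. Across each edge, move one by one the $l\le k$ particles that $\eta$ places beyond it. The $i$-th of these jumps has rate at least $c\,i(l-i+1)$, and all total rates on $\Xi_k$ are at most $Ck^2$. As $k^l/l!\le e^k$, the product of the ratios along this edge is at least $(c/C)^l(l!/k^l)^2\ge e^{-C'k}$. There are $n-1$ edges, so (b) follows.

(c) The kernel $P_t^*$ is Markov, and $P_t^*(\eta,\eta')\le\mu(\eta')/\mu(\eta)$. Hence, for any $K>0$,
\[
P_t^*W^r(\eta)\le K^rW(\eta)^r+\frac{\mu\big(W^r\one_{\{W>KW(\eta)\}}\big)}{\mu(\eta)} .
\]
By (a) and (b), the last term is bounded uniformly in $\eta$ once $K$ is large.
\end{proof}

\subsection{Conclusion of the proof}
Fix $k\ge1$ and set $r=k(p-1)$. By H\"older's inequality,
\[
|P_tf|^p\le(P_tW^k)^{p-1}\,P_t\big(|f|^pW^{-r}\big).
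\]
Outside the finite set $\Lambda_t=\{W\le e^{\gamma_kt}\}$, Lemma \ref{lem:moments}(a) gives $P_tW^k\le2C_ke^{-\gamma_kt}W^k$. Using also Lemma \ref{lem:moments}(c), we get
\[
\|\one_{\Lambda_t^c}P_tf\|_p^p
\le C_k'\,e^{-(p-1)\gamma_kt}\,\mu\big(|f|^pW^{-r}P_t^*W^r\big)
\le C_k''\,e^{-(p-1)\gamma_kt}\,\|f\|_p^p .
\]
The operator $\one_{\Lambda_t}P_t$ has finite rank. Let $\|\cdot\|_{\rm ess}$ denote the distance to the compact operators. The essential growth bound $\lim_{t\to\infty}t^{-1}\log\|P_t\|_{\rm ess}$ is then at most $-(1-1/p)\gamma_k$. Since $k$ is arbitrary, it equals $-\infty$ by Lemma \ref{lem:gamma}.

We now use the following facts on strongly continuous semigroups \cite[Corollary IV.2.11]{EN}. If $s$ exceeds the essential growth bound, then the generator has finitely many spectral values in $\{{\rm Re}\,\zeta\ge s\}$, and their spectral projections have finite rank. Moreover, the growth bound is the maximum of the essential growth bound and the spectral bound.

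So every spectral value $\zeta$ is isolated and has a nonzero spectral projection $\Pi_\zeta$ of finite rank. The resolvent preserves each finite-dimensional invariant space $\mathcal P_k$. Hence $\Pi_\zeta$ acts on $\mathcal P_k$ as the spectral projection of the matrix $L|_{\mathcal P_k}$ at $\zeta$.

Polynomials are dense in $L^p(\mu)$. Indeed, if $g\in L^{p/(p-1)}(\mu)$ annihilates them, then the measure $g\mu$ has an exponential moment and all its moments vanish, so $g=0$. The image of the polynomials under $\Pi_\zeta$ is thus dense in the finite-dimensional range of $\Pi_\zeta$, and so equal to it. Together with the block triangular form \eqref{eq:duality}, this proves the assertions on the spectrum, the multiplicities and the generalized eigenfunctions.

By Lemma \ref{lem:gamma}, the two largest eigenvalues are $0$ and $-\gamma_1$, and both are simple. The projection at $0$ is $f\mapsto\mu(f)$. On the common kernel of the two projections, the growth bound is strictly smaller than $-\gamma_1$. Therefore $e^{\gamma_1t}(P_t-\mu)\to\Pi_{-\gamma_1}$ in operator norm, and a nonzero projection has norm at least one.\qed

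\section{Extensions and open questions}\label{sec:ext}

\subsection{Brownian energy process}
This is the diffusion on the probability simplex over $V$ with generator
\[
\sum_{\{x,y\}}c_{xy}\Big\{\zeta_x\zeta_y(\partial_{\zeta_x}-\partial_{\zeta_y})^2
-(\alpha_y\zeta_x-\alpha_x\zeta_y)(\partial_{\zeta_x}-\partial_{\zeta_y})\Big\}.
\]
By \cite{KS1}, its spectral gap in $L^2$ of the Dirichlet distribution equals $\gS(G,\alpha)$. All statements about $\gS$ in Theorems \ref{th:sharp}, \ref{th:formula} and \ref{th:tori} therefore hold for it. In particular, the one-particle identity holds on every graph when $\alpha\equiv1/2$, the case in which the $\zeta_x$ are the squared coordinates of a diffusion on the sphere.

\subsection{Open questions}
The extremal examples for Theorem \ref{th:sharp} have very uneven site weights. We do not determine the least value of $\alpha_{\min}$ that forces the one-particle identity on all graphs; Theorem \ref{th:sharp} only shows that it is at most $1/2$. In Theorem \ref{th:open} the exponential rate is exact, but the proof gives no bound on the prefactor that is uniform in the graph.

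\end{document}
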